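\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Quad}{\mathrm{Quad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tM}{\tilde{M}}

\title{A short proof of the strong convergence of\\ partial match queries in random quadtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Curien's theorem that the rescaled cost of a partial match query in a random quadtree converges almost surely to a martingale limit. By looking only at the first splitting, we show that the cost at time $t$ is within $O(\sqrt t)$ in $L^2$ of its martingale approximation.
\end{abstract}

\section{Introduction}

Quadtrees, due to Finkel \& Bentley \cite{FB74}, store points of a square by cutting it recursively into rectangles. The purpose of this note is to simplify the proof of the strong limit theorem for partial match queries in this structure.

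The model is the following. Let $\Pi$ be a Poisson point process of unit intensity on $\mathbb{R}_+\times[0,1]^2$, the first coordinate being time. Start from $\Quad(0):=\{[0,1]^2\}$. When an atom of $\Pi$ arrives, the rectangle that contains it is replaced by the four closed rectangles cut out by the horizontal and vertical lines through the atom. We write $\Quad(t)$ for the collection of rectangles present at time $t$. The cost of the partial match query at $x\in[0,1]$ is
\[
N_t(x):=\#\big\{Q\in\Quad(t): Q\cap(\{x\}\times[0,1])\neq\emptyset\big\}.
\]
Its behavior is described in terms of
\[
\beta:=\frac{\sqrt{17}-3}{2},\qquad h(x):=\big(x(1-x)\big)^{\beta/2},\qquad
K_0:=\frac{\Gamma(2\beta+2)\Gamma(\beta+2)}{2\Gamma(\beta+1)^3\,\Gamma(\beta/2+1)^2}.
\]
Note that $(\beta+1)(\beta+2)=4$ and $1/2<\beta<1$.

Flajolet, Gonnet, Puech and Robson \cite{FGPR93} found the asymptotic mean cost of a uniformly distributed query, see also \cite{CH03}. For a fixed query, Curien and Joseph \cite{CJ11} proved that $t^{-\beta}E[N_t(x)]\to K_0h(x)$ by a coupling of Markov chains. Broutin, Neininger and Sulzbach \cite{BNS12,BNS13} then obtained a functional limit theorem in distribution. They built the limit process from the terminal values $\tM_\infty(x)$ of martingales, which we recall in Section~\ref{sec:mart}. Finally, Curien proved the following.

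\begin{theorem}[Curien \cite{Cur12}]\label{main}
For every $x\in[0,1]$,
\[
t^{-\beta}N_t(x)\xrightarrow[t\to\infty]{a.s.}K_0\,\tM_\infty(x).
\]
\end{theorem}

The proof in \cite{Cur12}, the only one we know of, conditions on the quadtree at an intermediate time and controls its smallest and largest rectangles. It imports from \cite{BNS12} a variance bound and a polynomial rate of convergence for the mean, both uniform in $x$. That rate in turn requires a refinement of the coupling of \cite{CJ11} and a separate study of queries near the boundary.

We use none of these results. We compare $N_t(x)$ directly with $K_0t^\beta\tM_\infty(x)$. Their difference satisfies a recursion at the first splitting, and on the scale $\sqrt t$ this recursion contracts both the mean and the $L^2$ norm, uniformly in $x\in[0,1]$. Since $\beta>1/2$, the theorem follows.

Comparing a recursive quantity with its limit in $L^2$ is an idea from the contraction method \cite{Ros91}, and Broutin and Sulzbach \cite{BS15} used it to prove a strong limit theorem for random laminations. The minorization in Lemma~\ref{split}(iii) is the one behind the coupling of \cite{CJ11}. What is new is the observation that subtracting it gives a contraction in a single step, so that no coupling is needed.

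Combined with known properties of the process $\tM_\infty$, the same estimate also answers the open question of \cite[Section 4.2]{Cur12}.

\begin{corollary}\label{coro}
Almost surely, $\sup_{x\in[0,1]}\big|t^{-\beta}N_t(x)-K_0\tM_\infty(x)\big|\to0$ as $t\to\infty$.
\end{corollary}

Section~\ref{sec:mart} constructs the martingales and Section~\ref{sec:est} proves the $L^2$ estimate. The two results are deduced in Section~\ref{sec:proofs}, and we end with a comment on the scale $\sqrt t$. Throughout, $\|\cdot\|_p$ is the $L^p(P)$ norm, and $C$ is a finite constant which may change from line to line but does not depend on $t$, $x$ or the time horizon $T$.

\section{The martingales}\label{sec:mart}

The facts in this section come from \cite{CJ11,BNS12,Cur12}. We include their proofs.

Let $(\mathcal F_t)$ be the filtration of the quadtree process. Let $\sigma$ be a fixed time or the arrival time of the $i$-th atom. For $Q\in\Quad(\sigma)$ of area $|Q|$, take the atoms that fall in $Q$ after time $\sigma$, rescale $Q$ to the unit square, and change time $s$ into $|Q|(s-\sigma)$. Given $\mathcal F_\sigma$, this produces independent copies of $\Pi$, one for each $Q$. We call this the \emph{branching property}.

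Fix $x\in[0,1]$. Almost surely no atom has abscissa $x$, so each atom increases $N_t(x)$ by $0$ or $1$. The generation of a rectangle is the number of its strict ancestors. Among the rectangles meeting $\{x\}\times[0,1]$, let $\tilde{\mathcal Q}_n(x)$ be the set of those of generation $n$, and $\mathcal Q_t(x)$ the set of those present at time $t$. If such a rectangle $Q$ has horizontal projection $[\ell,r]$, put $x_Q:=(x-\ell)/(r-\ell)$. Define
\[
\tM_n(x):=\sum_{Q\in\tilde{\mathcal Q}_n(x)}|Q|^\beta h(x_Q),\qquad
M_t(x):=\sum_{Q\in\mathcal Q_t(x)}|Q|^\beta h(x_Q),
\]
and $\tM_\infty(x):=\limsup_{n\to\infty}\tM_n(x)$.

\begin{proposition}\label{mart}
For every $x\in[0,1]$, both $(\tM_n(x))_{n\ge0}$ and $(M_t(x))_{t\ge0}$ are martingales converging almost surely to $\tM_\infty(x)$. Moreover $E[\tM_\infty(x)]=h(x)$ and $\|\tM_\infty(x)\|_2\le C$.
\end{proposition}

We first describe one splitting. Let $(\tau,U,V)$ be the first atom of $\Pi$. The two rectangles of $\tilde{\mathcal Q}_1(x)$ have the same width $W$, and $x$ has the same relative position $X$ in both:
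\[
(W,X)=\Big(U,\frac xU\Big)\ \text{ if }U>x,\qquad
(W,X)=\Big(1-U,\frac{x-U}{1-U}\Big)\ \text{ if }U<x.
\]
Their areas are $\lambda_1:=WV$ and $\lambda_2:=W(1-V)$. Let $\mu_x(\dd m,\dd y)$ be the common law of $(\lambda_1,X)$ and $(\lambda_2,X)$.

\begin{lemma}\label{split}
The following hold for every $x\in[0,1]$.
\begin{itemize}
\item[(i)] $E[(\lambda_1^\beta+\lambda_2^\beta)h(X)]=h(x)$.
\item[(ii)] $E[\lambda_1^s+\lambda_2^s]=\frac{2}{(s+1)^2}\big(2-x^{s+1}-(1-x)^{s+1}\big)$ for $s>0$. In particular $E[\lambda_1+\lambda_2]\le3/4$.
\item[(iii)] The measure $\mu_x$ is at least the Lebesgue measure on $[0,x\wedge(1-x)]\times[0,1]$. The average $\int_0^1\mu_u\,\dd u$ is the measure $2(1-m)\,\dd m\,\dd y$ on $[0,1]^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The product $W^2X(1-X)$ equals $x(U-x)$ if $U>x$ and $(1-x)(x-U)$ if $U<x$. Conditionally on either case it is $x(1-x)$ times a uniform variable on $[0,1]$. The expectation is therefore $\frac{2}{\beta+1}\cdot\frac{h(x)}{\beta/2+1}=h(x)$.

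(ii) Multiply $2E[V^s]=\frac2{s+1}$ by $E[W^s]=\int_x^1u^s\,\dd u+\int_0^x(1-u)^s\,\dd u$.

(iii) We may assume $0<x<1$. The change of variables $(m,y)=(uv,x/u)$ on $\{u>x\}$, and its mirror image on $\{u<x\}$, show that $\mu_x$ has density
\[
\frac1y\,\one_{my<x<y}+\frac1{1-y}\,\one_{m(1-y)<1-x<1-y},\qquad (m,y)\in(0,1)^2.
\]
This is at least $1$ when $m<x\wedge(1-x)$ and $y\ne x$, and each of its two terms has integral $1-m$ with respect to $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mart}]
Given the rectangles of generation at most $n$, those of generation $n$ are split at independent uniform points. By (i), $\tM_{n+1}(x)-\tM_n(x)$ is then a sum over $Q\in\tilde{\mathcal Q}_n(x)$ of independent centered terms, each bounded in absolute value by $2|Q|^\beta\le2|Q|^{1/2}$. So $\tM_n(x)$ is a martingale, and by (ii)
\[
E\big[(\tM_{n+1}(x)-\tM_n(x))^2\big]\le4\,E\Big[\sum_{Q\in\tilde{\mathcal Q}_n(x)}|Q|\Big]\le4\,(3/4)^n.
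\]
It thus converges almost surely and in $L^2$, and its limit has mean $h(x)$ and second moment at most $17$. Now group the terms of $\tM_n(x)$ according to their ancestor at time $t$, and let $n\to\infty$. This gives $\tM_\infty(x)=\sum_{Q\in\mathcal Q_t(x)}|Q|^\beta\tM^Q_\infty(x_Q)$, where $\tM^Q_\infty$ is built from the copy of $\Pi$ attached to $Q$. Hence $M_t(x)=E[\tM_\infty(x)\mid\mathcal F_t]$, which is a martingale converging almost surely to $\tM_\infty(x)$.
\end{proof}

\section{An $L^2$ estimate}\label{sec:est}

In this section we bound the difference
\[
D_t(x):=N_t(x)-1-K_0\,t^\beta\tM_\infty(x),
\]
whose mean we denote by $g(t,x):=E[D_t(x)]$.

\begin{proposition}\label{key}
For all $t>0$ and $x\in[0,1]$ we have $\|D_t(x)\|_2\le C\sqrt t$.
\end{proposition}

The branching property at time $\tau$ gives, almost surely,
\begin{equation}\label{branch}
\begin{aligned}
N_{\tau+t}(x)&=N^{(1)}_{\lambda_1t}(X)+N^{(2)}_{\lambda_2t}(X)\qquad\text{for all }t\ge0,\\
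\tM_\infty(x)&=\lambda_1^\beta\tM^{(1)}_\infty(X)+\lambda_2^\beta\tM^{(2)}_\infty(X),
\end{aligned}
\end{equation}
where the superscripts refer to two copies of the quadtree, independent of each other and of $(\tau,U,V)$.

We begin with a uniform query, which is where the value of $K_0$ comes from. The next lemma is a weak form of the classical result of \cite{FGPR93,CH03}. We prove it by a standard Mellin--Barnes integral, as is done for fragmentations in \cite{BG04}.

\begin{lemma}\label{unif}
For all $t>0$ we have $\big|\int_0^1g(t,x)\,\dd x\big|\le C\sqrt t$.
\end{lemma}

\begin{proof}
Let $F(t):=\int_0^1E[N_t(x)]\,\dd x$. The integral to be bounded is $F(t)-1-\kappa t^\beta$, where, using $(\beta+1)(\beta+2)=4$,
\[
\kappa:=K_0\int_0^1h(x)\,\dd x=\frac{\Gamma(2\beta+2)}{2\Gamma(\beta+1)^3}
=\frac{\Gamma(2\beta+3)}{\Gamma(\beta+1)\Gamma(\beta+2)\Gamma(\beta+3)}.
\]
With $n$ atoms the cost is at most $n+1$, so conditioning on their number shows that $F$ is an entire function. Write $F(t)=\sum_{n\ge0}c_n(-t)^n/n!$, with $c_0=1$. By \eqref{branch} and Lemma~\ref{split}(iii),
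\[
F(t)=e^{-t}+\int_0^te^{s-t}\int_0^14(1-m)F(ms)\,\dd m\,\dd s,
\]
so $F'(t)+F(t)=\int_0^14(1-m)F(mt)\,\dd m$. Comparing coefficients,
\[
c_{n+1}=\Big(1-\frac4{(n+1)(n+2)}\Big)c_n=\frac{(n-\beta)(n+\beta+3)}{(n+1)(n+2)}\,c_n.
\]
Thus $c_n=c(n)$, where
\[
c(s):=\frac{\Gamma(s-\beta)\,\Gamma(s+\beta+3)}{\Gamma(-\beta)\,\Gamma(\beta+3)\,\Gamma(s+1)\,\Gamma(s+2)}.
\]
In the half-plane $\operatorname{Re}s\ge1/2$, the only pole of $c$ is $\beta$, and by Stirling's formula $c$ is bounded outside a neighborhood of it. Since $\Gamma$ decays exponentially in vertical strips, we may set
\[
I_n:=\frac1{2\pi i}\int_{n+\frac12-i\infty}^{n+\frac12+i\infty}c(s)\,\Gamma(-s)\,t^s\,\dd s,\qquad n\ge0.
\]
For $\operatorname{Re}s=1/2$ we have $|\Gamma(-s-n)|\le|\Gamma(-s)|/n!$, so $|I_n|\le Ct^{n+1/2}/n!$ with $C$ independent of $n$. The integrand has residue $\kappa t^\beta$ at $\beta$ and residue $-c_k(-t)^k/k!$ at each integer $k\ge1$. Applying the residue theorem to $I_0-I_n$ and letting $n\to\infty$, we get $F(t)-1-\kappa t^\beta=I_0$, and $|I_0|\le C\sqrt t$.
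\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{branch},
\begin{equation}\label{rec}
D_t(x)=D^{(1)}_{\lambda_1t}(X)+D^{(2)}_{\lambda_2t}(X)+R_t,
\end{equation}
where
\[
R_t:=1+N_t(x)-N_{\tau+t}(x)=\one_{\tau\le t}-\big(N_{\tau+t}(x)-N_{\tau\vee t}(x)\big).
\]
Hence $-J\le R_t\le\one_{\tau\le t}$, where $J$ is the number of atoms arriving during $(\tau\vee t,\tau+t]$. Given $\tau$, the variable $J$ is Poisson with mean $\tau\wedge t$, so
\begin{equation}\label{rem}
E[R_t^2]\le P(\tau\le t)+E\big[\tau\wedge t+(\tau\wedge t)^2\big]\le t+t+tE[\tau]=3t.
\end{equation}
Fix $T>0$ and set
\[
a:=\sup_{0<t\le T,\ x\in[0,1]}\frac{|g(t,x)|}{\sqrt t},\qquad
b:=\sup_{0<t\le T,\ x\in[0,1]}\frac{\|D_t(x)\|_2}{\sqrt t}.
\]
Both are finite: $N_t(x)-1$ is at most the number of atoms up to time $t$, so $\|D_t(x)\|_2\le\sqrt{t+t^2}+Ct^\beta$, and $\beta>1/2$. We have to bound $b$ independently of $T$. Below, $0<t\le T$.

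\medskip
\noindent\textsc{The mean.} Put $z:=x\wedge(1-x)$. By Lemma~\ref{split}(iii), $\mu_x$ is the sum of the Lebesgue measure on $[0,z]\times[0,1]$ and a nonnegative measure $\nu_x$. Taking expectations in \eqref{rec},
\[
g(t,x)=2\int g(mt,y)\,\nu_x(\dd m,\dd y)+2\int_0^z\!\int_0^1g(mt,y)\,\dd y\,\dd m+E[R_t].
\]
The last two terms are at most $C\sqrt t$ in absolute value, by Lemma~\ref{unif} and \eqref{rem}. The first is at most $a\sqrt t$ times
\begin{align*}
2\int\sqrt m\;\nu_x(\dd m,\dd y)
&=\frac89\Big(2-z^{3/2}-(1-z)^{3/2}\Big)-\frac43z^{3/2}\\
&\le\frac89\Big(1+\frac32z-\frac52z^{3/2}\Big)\ \le\ \frac{24}{25}.
\end{align*}
Here we used Lemma~\ref{split}(ii), then $(1-z)^{3/2}\ge1-\frac32z$, and finally that $\frac32z-\frac52z^{3/2}$ has maximum $\frac2{25}$, attained at $z=\frac4{25}$. Therefore $a\le\frac{24}{25}a+C$, and $a$ is bounded independently of $T$.

\medskip
\noindent\textsc{The second moment.} Given $(\tau,U,V)$, the first two terms on the right of \eqref{rec} are independent, with means $g(\lambda_1t,X)$ and $g(\lambda_2t,X)$. Expanding the square,
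\[
E\Big[\big(D^{(1)}_{\lambda_1t}(X)+D^{(2)}_{\lambda_2t}(X)\big)^2\Big]
\le b^2t\,E[\lambda_1+\lambda_2]+a^2t\,E\big[2\sqrt{\lambda_1\lambda_2}\,\big]
\le\frac34(b^2+a^2)\,t.
\]
By \eqref{rec}, \eqref{rem} and the triangle inequality, $b\le\frac{\sqrt3}2(b+a)+\sqrt3$. So $b$ too is bounded independently of $T$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $t_k:=k^9$. Since $2\beta-1=1/(\sqrt{17}+4)>1/9$, Proposition~\ref{key} gives
\[
E\Big[\sum_{k\ge1}\big(t_k^{-\beta}D_{t_k}(x)\big)^2\Big]\le C\sum_{k\ge1}k^{-9(2\beta-1)}<\infty.
\]
Hence $t_k^{-\beta}N_{t_k}(x)\to K_0\tM_\infty(x)$ almost surely. For $t_k\le t\le t_{k+1}$, monotonicity of $t\mapsto N_t(x)$ gives
\[
t_{k+1}^{-\beta}N_{t_k}(x)\le t^{-\beta}N_t(x)\le t_k^{-\beta}N_{t_{k+1}}(x).
\]
As $t_{k+1}/t_k\to1$, the theorem is proved.
\end{proof}

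\subsection{Proof of Corollary \ref{coro}}

Here, and only here, we quote a result on quadtrees: \emph{the function $\tM_\infty$ is almost surely continuous on $[0,1]$, and its supremum has finite moments of all orders} (\cite{BNS13}, see also \cite[Section 2]{BS19}). We pass to high moments, as in \cite{BS15}, and then to a fine grid, as in \cite{BNS12}.

\begin{proof}
\textsc{Higher moments.} Constants may now depend on $p$. We show by induction on the integer $p\ge2$ that
\begin{equation}\label{mom}
E\big[|D_t(x)|^p\big]\le C\,w(t),\qquad\text{where }w(t):=t+t^{p/2}.
\end{equation}
The case $p=2$ is Proposition~\ref{key}. For $p\ge3$, let $b_p$ be the supremum of $w(t)^{-1/p}\|D_t(x)\|_p$ over $0<t\le T$ and $x\in[0,1]$, which is finite as before. The earlier cases give $E[|D_t(x)|^j]\le C(t^{1/2}+t^{j/2})$ for $1\le j<p$. By conditional independence, each mixed term in the binomial expansion of $(|D^{(1)}_{\lambda_1t}(X)|+|D^{(2)}_{\lambda_2t}(X)|)^p$ then has mean at most $Cw(t)$. Since $w(\lambda t)\le\lambda w(t)$ for $0\le\lambda\le1$, the two remaining terms contribute at most $\frac34b_p^p\,w(t)$. Also $E[|R_t|^p]\le t+E[J^p]\le Ct$. So \eqref{rec} gives $b_p\le(3/4)^{1/p}b_p+C$, which proves \eqref{mom}.

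\medskip
\noindent\textsc{Discretization.} By monotonicity it is enough to consider integer times $n$. Take $p=100$, so that $p(\beta-\frac12)>6$, and let $G_n:=[0,1]\cap n^{-4}\mathbb Z$. By \eqref{mom}, the sum $\sum_n\sum_{x\in G_n}|n^{-\beta}D_n(x)|^p$ has finite mean. Hence $\max_{x\in G_n}n^{-\beta}|D_n(x)|\to0$ almost surely.

Let $A_n$ be the set of abscissae of the atoms up to time $n$. It cuts $(0,1)$ into open intervals on which $N_n$ is constant. By a union bound over pairs of points of $A_n\cup\{0,1\}$, the probability that one of these intervals has length at most $n^{-4}$ is $O(n^{-2})$. So almost surely, for large $n$, every point of such an interval is within $n^{-4}$ of a point of $G_n$ in the same interval. As $\tM_\infty$ is uniformly continuous, we obtain $\sup_{x\notin A_n}n^{-\beta}|D_n(x)|\to0$ almost surely.

Finally, let $u\in A_n$. The difference $N_n(u)-N_n(u+)$ counts the rectangles whose right side has abscissa $u$. They lie in the two left quadrants created by the atom with abscissa $u$. By the branching property at the arrival of that atom, each quadrant contributes at most a copy of $N_n(1)=1+D_n(1)$. Since $E[\#A_n]=n$, \eqref{mom} gives
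\[
E\Big[\sum_{u\in A_n}\big|N_n(u)-N_n(u+)\big|^p\Big]\le Cn^{1+p/2}.
\]
After division by $n^{p\beta}$ this is summable. These differences are therefore almost surely $o(n^\beta)$, uniformly in $u\in A_n$, and the uniform convergence extends to all of $[0,1]$.
\end{proof}

\section{The role of the exponent $1/2$}

In the language of \cite[Section 5]{Cur12}, the rectangles above $x$ form a fragmentation with a parameter, and $\beta$ is its Malthusian exponent. The scale $\sqrt t$ suits the second moment because its square is proportional to area, and the total area above $x$ decreases at each splitting. For the mean, some cancellation is needed on any scale below $t^\beta$: the average of $E[\sqrt{\lambda_1}+\sqrt{\lambda_2}]$ over $x$, for instance, is $16/15>1$. The cancellation comes from the part of $\mu_x$ under which the new position is uniform and independent of the new area. Lemma~\ref{unif} takes care of that part, and what remains has weight at most $24/25$ for every $x$, including the endpoints.

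\end{document}
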